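\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\MSVC}{\textsc{Multistage Vertex Cover}}
\newcommand{\BHS}{\textsc{Banded Hitting Set}}
\newcommand{\TG}{\mathcal{G}}
\newcommand{\UG}{G_{\downarrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\half}{\lfloor \ell/2\rfloor}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\capa}{cap}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.94\textwidth}
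\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{Multistage Vertex Cover:\\ A Dichotomy and an Almost Tight Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MSVC{}, one is given a sequence of $\tau$ graphs (layers) on the same $n$
vertices. The task is to choose a vertex cover of size at most $k$ in each
layer so that consecutive covers differ in at most $\ell$ vertices.
Fluschnik, Niedermeier, Rohm, and Zschoche proved that the problem is
W[1]-hard for the parameter $k$ and solvable in $O(\tau n^{2k+1})$ time. They
asked whether it is fixed-parameter tractable if every layer has a single
edge. We show that already this case is XNLP-complete, and thus W[$t$]-hard
for all $t$. More generally, we classify every computable choice of $\ell$ as
a function of $k$: the problem is fixed-parameter tractable if $2k-\ell$ is
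bounded from above whenever $\ell\geq1$, and XNLP-complete otherwise. We also
lower the exponent of $n$ in the running time from $2k+1$ to $k-\half$. Under
the Primal Pathwidth SETH, this exponent is optimal up to an additive constant
for every $\ell\geq 1$. Conversely, a failure of this hypothesis yields a
faster algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{vertex cover} of a graph is a vertex set that meets every edge.
Finding one of size at most $k$ is the textbook example of a fixed-parameter
tractable problem. Suppose now that the edges change over time, so that the
input is a \emph{temporal graph}: a sequence of graphs, called \emph{layers},
on a common vertex set. One then wants to maintain a small vertex cover while
changing little of it in each step. Fluschnik et al.~\cite{FNRZ} formalized
this task as follows.

\problemdef{Multistage Vertex Cover}
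{A temporal graph $\TG=(G_1,\dots,G_\tau)$ on a vertex set $V$, and integers
$k\geq1$ and $\ell\geq0$.}
{Are there sets $S_1,\dots,S_\tau\subseteq V$, each of size at most $k$, such
that $S_i$ is a vertex cover of $G_i$ for all $i$, and
$|S_i\triangle S_{i+1}|\leq\ell$ for all $i<\tau$?}

For $\ell=0$ the cover never changes, and for $\ell\geq2k$ the layers are
independent. Both cases reduce to static \textsc{Vertex Cover} and are
fixed-parameter tractable for the parameter $k$~\cite{FNRZ}. We determine what
happens between these extremes. The answer depends on the \emph{overlap}
\[
  d=d(k,\ell):=\max\{0,\;k-\half\},
\]
which is the number of vertices that two consecutive covers of size $k$ must
share. Throughout, $n:=|V|$, and $N:=n+\tau+\sum_i|E(G_i)|$ is the \emph{size}
of the instance.

\paragraph{Related Work.}
The multistage model goes back to Gupta et al.~\cite{GTW} and Eisenstat et
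al.~\cite{EMS}. The work closest to ours is that of Fluschnik et
al.~\cite{FNRZ}. Their main theorem says that \MSVC{} parameterized by $k$ is
in XP and W[1]-hard. Their algorithm searches a configuration graph in
$O(\tau n^{2k+1})$ time. Their reduction starts from \textsc{Clique}, has
$\ell=2$, increases the parameter quadratically, and uses layers whose number
of edges grows with $k$. For layers with one edge they prove NP-hardness and
leave the parameterized complexity open. We know of no later improvement of
these results.

Heeger et al.~\cite{HHKNRS} replace the bound on each step by a budget for the
total number of insertions. Their problem is W[1]-hard for the parameter $k$,
and fixed-parameter tractable for $k$ plus the budget. Kellerhals et
al.~\cite{KRZ} study the opposite requirement that consecutive solutions be
far apart.

The class XNLP was introduced, under another name, by Elberfeld et
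al.~\cite{EST}. Bodlaender et al.~\cite{BGNS} showed that many problems with a
linear structure are complete for it. A fine-grained counterpart is the Primal
Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis}. Our running-time lower bound
rests on this hypothesis. It does not use the ETH or the SETH, whose
refutations were recently announced; Lampis and Vasilakis~\cite{LV} discuss
the present status of these hypotheses.

\paragraph{Our Contributions.}
We strengthen both halves of the main theorem of~\cite{FNRZ}; see
Table~\ref{tab:results}.

\begin{table}[t]
\centering\small
\caption{Results for the parameter $k$. Earlier results are from~\cite{FNRZ}
unless marked otherwise. The lower bound assumes the pw-SETH and holds for all
fixed $k$ and $\ell\geq1$ with $d\geq6$.}
\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
 & earlier & this paper & \\
\midrule
$\ell=1$, one edge per layer & open & XNLP-complete & Cor.~\ref{cor:fixed}\\
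$\ell=2$ & W[1]-hard & XNLP-complete & Cor.~\ref{cor:fixed}\\
$\ell=\lambda(k)\geq1$, $d$ unbounded & --- & XNLP-complete
  & Thm.~\ref{thm:dichotomy}\\
$\ell\geq 2k-c$ & FPT for $c=0$ & FPT for each fixed $c$
  & Thm.~\ref{thm:algo}\\
global budget & W[1]-hard~\cite{HHKNRS} & XNLP-complete
  & Cor.~\ref{cor:global}\\
\midrule
running time & $O(\tau n^{2k+1})$ & $2^kk^{O(1)}(\tau n^d+N)$
  & Thm.~\ref{thm:algo}\\
lower bound & --- & no $O(N^{d-4-\varepsilon})$ & Thm.~\ref{thm:exponent}\\
\bottomrule
\end{tabular}
\end{table}

Our main result is a dichotomy between fixed-parameter tractability and
XNLP-completeness that covers every computable dependence of $\ell$ on $k$. In
the hard cases, hardness holds even if every layer is a matching with at most
$\half+1$ edges, every edge appears only once, and the union of all layers has
maximum degree three. With one edge fewer per layer, the problem is
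fixed-parameter tractable. The case $\ell=1$ answers the question of Fluschnik
et al.\ in the negative, unless the whole W-hierarchy collapses to FPT.

On the algorithmic side, we reduce the exponent of $n$ from $2k+1$ to $d$. For
fixed $k$ and $\ell$, our algorithm thus takes $O(N^{d+1})$ time. We prove
that time $O(N^{d-4-\varepsilon})$ is achievable for some $k$ and $\ell\geq1$
with $d\geq6$ if and only if the pw-SETH is false.

All our lower bounds come from one reduction. It is designed so that, for a
\no-instance, the union of the layers needs more cover vertices than a
solution could use during its entire lifetime. Hence the backward direction
concerns only a static graph, and no normalization of solutions is required.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} collects
simple observations. Section~\ref{sec:k} contains the algorithm and the
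dichotomy. Section~\ref{sec:exponent} shows that the exponent is almost
optimal, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[a]:=\{1,\dots,a\}$, and $\vc(G)$ for the minimum size of a vertex
cover of $G$. Running times refer to the word RAM.

\paragraph{Temporal Graphs.}
The \emph{underlying graph} $\UG$ of $\TG$ has vertex set $V$ and edge set
$\bigcup_iE(G_i)$. A sequence $(S_1,\dots,S_\tau)$ as in the problem
definition is a \emph{solution}. We assume $k<n$, since otherwise $S_i=V$ is a
solution. An instance $(\TG,k,\ell)$ is \emph{thin} if
\begin{enumerate}[label=(\roman*),nosep]
\item the edges of each layer form a nonempty matching of size at most
      $\half+1$,
\item no edge belongs to two layers, and
\item $\UG$ has maximum degree at most three.
\end{enumerate}
In a thin instance with $\ell=1$, every layer has exactly one edge.

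\paragraph{Parameterized Complexity Theory.}
A parameterized problem is in XNLP if a nondeterministic algorithm decides
each instance $(x,k)$ in $f(k)|x|^{O(1)}$ time and $f(k)\log|x|$ space, for
some computable $f$. Hardness refers to \emph{pl-reductions}, that is,
parameterized reductions computable in $f(k)+O(\log|x|)$ space. Every
XNLP-hard problem is W[$t$]-hard for all $t$. The following problem is
XNLP-complete for the parameter $\kappa$. Both facts are from~\cite{BGNS}.

\problemdef{Chained Multicolored Clique}
{A graph whose vertex set is partitioned into classes $V_{i,c}$ with $i\in[r]$
and $c\in[\kappa]$.}
{Can one pick a vertex from each class so that the vertices picked from
distinct classes $V_{i,c}$ and $V_{i',c'}$ are adjacent whenever
$|i-i'|\leq1$?}

\paragraph{The Primal Pathwidth SETH.}
A \emph{path decomposition} of a CNF formula $\varphi$ is a sequence of sets
of variables, called bags, such that each variable lies in a nonempty interval
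of bags and each clause has all its variables in a common bag. Its
\emph{width} is the largest bag size minus one. The pw-SETH states that there
is no $\delta>0$ for which satisfiability of $\varphi$, given with a path
decomposition of width $\mathrm{pw}$, can be decided in
$2^{(1-\delta)\mathrm{pw}}|\varphi|^{O(1)}$ time. Here $|\varphi|$ includes
the size of the decomposition. Lampis~\cite{Lampis} states the hypothesis for
3-CNF formulas and proves that allowing arbitrary clauses gives an equivalent
statement.

\section{Basic Observations}\label{sec:basic}

We begin with the upper bound for all our completeness results.

\begin{observation}\label{obs:member}
\MSVC{} parameterized by $k$ is in XNLP.
\end{observation}

\begin{proof}
Guess $S_1,S_2,\dots$ one after another, and store only the last two sets and
the index of the current layer. This space suffices to check all conditions in
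polynomial time, and it amounts to $O(k\log N)$ bits.
\end{proof}

Define the \emph{capacity} of an instance $I=(\TG,k,\ell)$ as
\[
  \capa(I):=k+(\tau-1)\,\ell/2,
\]
and call $I$ \emph{overloaded} if $\vc(\UG)>\capa(I)$. A count of the
following kind is also used in the NP-hardness proof for one-edge layers
in~\cite{FNRZ}.

\begin{observation}\label{obs:overloaded}
Every overloaded instance is a \no-instance.
\end{observation}

\begin{proof}
If $(S_1,\dots,S_\tau)$ is a solution, then $W:=\bigcup_iS_i$ is a vertex
cover of $\UG$. Counting each vertex of $W$ at its first and at its last
appearance, respectively, gives
\[
  |W|\leq|S_1|+\sum_{i<\tau}|S_{i+1}\setminus S_i|
  \qquad\text{and}\qquad
  |W|\leq|S_\tau|+\sum_{i<\tau}|S_i\setminus S_{i+1}|.
\]
Adding the two inequalities yields $2|W|\leq2k+(\tau-1)\ell$.
\end{proof}

The next observation lets us concentrate on $\ell\in\{1,2\}$. For
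$I=(\TG,k,\ell)$ and $q\geq0$, let $I^{+q}:=(\TG',k+q,\ell+2q)$, where $\TG'$
arises by adding $q$ edges to each layer. These $q\tau$ edges are pairwise
disjoint, and all their endpoints are new vertices.

\begin{observation}\label{obs:padding}
If $I$ is a \yes-instance, overloaded, or thin, then $I^{+q}$ has the same
property.
\end{observation}

\begin{proof}
Given a solution for $I$, add to $S_i$ one endpoint of each new edge of layer
$i$. This increases the sizes by $q$ and the symmetric differences by $2q$.
Next, passing from $I$ to $I^{+q}$ increases both the capacity and $\vc(\UG)$
by exactly $q\tau$. Finally, the size of each matching and the bound $\half+1$
both increase by $q$.
\end{proof}

The bound $\half+1$ in the definition of thin instances is the smallest for
which we can expect hardness.

\begin{observation}\label{obs:fewedges}
If every layer has at most $\half$ edges, then $(\TG,k,\ell)$ is a
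\yes-instance if and only if $\vc(G_i)\leq k$ for all $i$.
\end{observation}

\begin{proof}
Necessity is clear. For sufficiency, take a minimum vertex cover of each
layer. Each of them has at most $\half$ vertices, so any two differ in at most
$\ell$ vertices.
\end{proof}

\section{Parameter Vertex Cover Size}\label{sec:k}

This section proves the following two theorems.

\begin{theorem}\label{thm:dichotomy}
Let $\lambda\colon\{1,2,\dots\}\to\{0,1,\dots\}$ be computable. Consider
\MSVC{} parameterized by $k$ and restricted to instances with
$\ell=\lambda(k)$.
\begin{enumerate}[label=(\roman*),nosep]
\item If the set $\{d(k,\lambda(k))\mid\lambda(k)\geq1\}$ is bounded, then the
      problem is fixed-parameter tractable.
\item Otherwise it is XNLP-complete, even on thin instances.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:algo}
\MSVC{} can be decided in $2^kk^{O(1)}(\tau n^d+N)$ time, where
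$d=\max\{0,k-\half\}$.
\end{theorem}

The algorithm is given in Section~\ref{ssec:algo} and the reduction in
Section~\ref{ssec:hard}.

\subsection{A Faster XP-Algorithm}\label{ssec:algo}

Like Fluschnik et al.~\cite{FNRZ}, we search for a path in an auxiliary
directed graph. We save time in two ways. A node stores only $d$ arbitrary
vertices instead of a whole cover, and an arc changes at most one of them.

For each layer $G_i$, the standard search tree that branches on the endpoints
of an uncovered edge yields a family $\cC_i$ of at most $2^k$ vertex covers of
size at most $k$. Every vertex cover of $G_i$ of size at most $k$ contains a
member of $\cC_i$. Computing all these families takes $2^kk^{O(1)}N$ time. If
one of them is empty, then we reject.

\begin{definition}\label{def:skeleton}
A \emph{skeleton} consists of covers $C_i\in\cC_i$ and integers
$s_i\in\{0,\dots,k\}$ for $i\in[\tau]$, and of sets
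$T_0,\dots,T_\tau\subseteq V$ of size at most $d$ with
$T_0=T_\tau=\emptyset$, such that
\begin{align}
  |C_i\cup T_{i-1}\cup T_i|&\leq s_i &&\text{for all }i\in[\tau],
    \label{eq:size}\\
  s_i+s_{i+1}-2|T_i|&\leq\ell &&\text{for all }i\in[\tau-1].
    \label{eq:diff}
\end{align}
\end{definition}

\begin{lemma}\label{lem:skeleton}
An instance has a solution if and only if it has a skeleton.
\end{lemma}

\begin{proof}
We use the identity $|A\triangle B|=|A|+|B|-2|A\cap B|$.

$(\Leftarrow)$ Put $S_i:=C_i\cup T_{i-1}\cup T_i$. This is a vertex cover of
$G_i$ of size at most $s_i\leq k$. Since $T_i\subseteq S_i\cap S_{i+1}$,
inequality~\eqref{eq:diff} gives $|S_i\triangle S_{i+1}|\leq\ell$.

$(\Rightarrow)$ Given a solution, put $s_i:=|S_i|$ and choose $C_i\in\cC_i$
with $C_i\subseteq S_i$. For $i\in[\tau-1]$, let $T_i$ be a subset of
$S_i\cap S_{i+1}$ of size $\min\{d,|S_i\cap S_{i+1}|\}$. Then~\eqref{eq:size}
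holds. If $T_i=S_i\cap S_{i+1}$, then the left side of~\eqref{eq:diff} equals
$|S_i\triangle S_{i+1}|$. Otherwise it is at most $2k-2d\leq\ell$.
\end{proof}

\begin{definition}\label{def:graph}
The \emph{skeleton graph} has \emph{inner nodes} $(i,C,s,b,T)$ and \emph{exit
nodes} $(i,s,T)$, where $i\in[\tau]$, $C\in\cC_i$, $0\leq b\leq s\leq k$, and
$T\subseteq V$ with $|T|\leq d$. It has the following arcs, whenever both ends
are nodes:
\begin{enumerate}[label=(\alph*),nosep]
\item $(i,C,s,b,T)\to(i,C,s,b,T\setminus\{v\})$ for $v\in T$;
\item $(i,C,s,b,T\setminus\{v\})\to(i,C,s,b+|\{v\}\setminus C|,T)$ for
      $v\in T$;
\item $(i,C,s,b,T)\to(i,s,T)$;
\item $(i,s,T)\to(i+1,C',s',|C'\cup T|,T)$ if $s+s'-2|T|\leq\ell$.
\end{enumerate}
The nodes $(1,C,s,|C|,\emptyset)$ are \emph{sources}, and the nodes
$(\tau,s,\emptyset)$ are \emph{targets}.
\end{definition}

\begin{lemma}\label{lem:path}
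There is a skeleton if and only if some target is reachable from some source.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ For each $i$, start at
$(i,C_i,s_i,|C_i\cup T_{i-1}|,T_{i-1})$, which is a source if $i=1$. Remove
the vertices of $T_{i-1}\setminus T_i$ along arcs of type~(a). Then insert
those of $T_i\setminus T_{i-1}$ along arcs of type~(b). The set never has more
than $d$ elements, and $b$ increases to $|C_i\cup T_{i-1}\cup T_i|\leq s_i$.
So all these nodes exist. Move on to $(i,s_i,T_i)$. This is a target if
$i=\tau$. Otherwise, by~\eqref{eq:diff}, an arc of type~(d) leads to the
starting node for $i+1$.

$(\Leftarrow)$ For each $i$, a path from a source to a target visits a
sequence of inner nodes with common first entries $(i,C_i,s_i)$, followed by
one exit node $(i,s_i,T_i)$. Put $T_0:=\emptyset$. The first of these inner
nodes holds the set $T_{i-1}$, and the last holds $T_i$. By induction along
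the sequence, $b$ is at least the size of the union of $C_i$ and all sets seen
so far in the sequence. As $b\leq s_i$, we obtain~\eqref{eq:size}. The arcs of
type~(d) give~\eqref{eq:diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Represent each set $T$ by its sorted list, padded to length $d$. Since $d<n$,
there are at most $(n+1)^d\leq3n^d$ padded lists. Hence the nodes can be
addressed directly in an array of length $O(2^kk^2\tau n^d)$. Each arc is
determined by its type, one of its ends that is an inner node, and at most one
further choice among at most $k+1$ options. This choice is $v$ for types~(a)
and~(b), and $s$ for type~(d). So the graph has $O(2^kk^3\tau n^d)$ arcs, each
of which is generated in $k^{O(1)}$ time. By Lemmas~\ref{lem:skeleton}
and~\ref{lem:path}, one graph search from the set of sources decides the
instance.
\end{proof}

\subsection{XNLP-Hardness}\label{ssec:hard}

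We reduce from the following problem. It is a sliding-window form of the
chained satisfiability problems of Bodlaender et al.~\cite{BGNS}.

\problemdef{Banded Hitting Set}
{An integer $w\geq1$, pairwise disjoint nonempty sets $X_1,\dots,X_m$, and for
each $j\in[m]$ a list $\cF_j$ of nonempty subsets of
$X_{j-w+1}\cup\dots\cup X_j$ whose first entry is $X_j$. Here $X_i:=\emptyset$
for $i\leq0$.}
{Is there a set $Y$ with $|Y|\leq m$ that meets every entry of every list?}

We call $w$ the \emph{width} and the list entries \emph{constraints}. Equal
sets at different positions count as different constraints. The \emph{size}
$M$ is the sum of the sizes of all constraints. Since each $X_j$ is a
constraint, a feasible $Y$ consists of exactly one element of each $X_j$.

\begin{lemma}\label{lem:bhs}
\BHS{} parameterized by $w$ is XNLP-hard.
\end{lemma}

\begin{proof}
Given an instance of \textsc{Chained Multicolored Clique}, put $w:=2\kappa$
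and $X_{(i-1)\kappa+c}:=V_{i,c}$, and start each list $\cF_j$ with $X_j$.
Consider all $j'<j$ such that the vertices picked from $X_{j'}$ and $X_j$ must
be adjacent. Note that $j-j'<w$. For each nonadjacent pair $u\in X_{j'}$,
$v\in X_j$, append $(X_{j'}\cup X_j)\setminus\{u,v\}$ to $\cF_j$. A choice of
one vertex per class misses this set exactly if it picks both $u$ and $v$. So
the instances are equivalent. If one of the constructed sets is empty, then
the answer is \no, and we output a fixed \no-instance instead. The reduction
needs only logarithmic space.
\end{proof}

The next proposition is the core of all our lower bounds. In
Section~\ref{sec:exponent} it will matter that the overlap exceeds $w$ by only
a constant and that the output size is linear in $M$.

\begin{proposition}\label{prop:reduction}
Given an instance $J$ of \BHS{} of width $w$ and size $M$, and integers
$k,\ell\geq1$ with $k-\half\geq w+3$, one can compute a thin instance
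$I=(\TG,k,\ell)$ of size $O(k(M+k))$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item if $J$ is a \yes-instance, then $I$ is a \yes-instance, and
\item if $J$ is a \no-instance, then $I$ is overloaded.
\end{enumerate}
The computation can be done in $O(k(M+k))$ time or, alternatively, in
$O(\log(M+k))$ space.
\end{proposition}

We proceed in two steps. First, we build a static graph $H$ whose vertex cover
number decides $J$, together with a \emph{script} for checking the edges of
$H$ with little memory. A script is a sequence of instructions. Each
instruction is either the symbol $\load$ or an edge, and an instruction that
is an edge is called a \emph{test}. Intuitively, a load permits bringing one
vertex into memory, and a test demands that an endpoint of its edge be in
memory. Second, we turn the script into layers.

The two static gadgets are standard. A chain of triangles expresses a
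disjunction (compare the clause gadget of Lokshtanov et al.~\cite{LMS}), and
replacing a vertex by a path of even length lowers its degree.

\begin{construction}\label{con:static}
Concatenate the lists $\cF_1,\dots,\cF_m$, and write out the elements of each
constraint in some order. We call the positions $1,\dots,M$ of the resulting
sequence \emph{occurrences}, and we write $x(o)$ for the element at occurrence
$o$. The graph $H$ consists of the following parts.
\begin{enumerate}[label=(\arabic*)]
\item For each element $x$, with occurrences $o_1<\dots<o_s$, there is a path
\[
  P_x:\quad u_x^0,\;y_{o_1},\;u_x^1,\;y_{o_2},\;\dots,\;y_{o_s},\;u_x^s .
\]
For $o=o_h$, we write $u_o^-:=u_x^{h-1}$ and $u_o^+:=u_x^h$ for the two
neighbors of $y_o$.
\item For each occurrence $o$, there are a triangle on new vertices
$a_o,b_o,c_o$ and the edge $b_ou_o^-$.
\item For each constraint $F$, occupying the occurrences $o',\dots,o''$, there
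are new vertices $\alpha_F$ and $\omega_F$ and the edges
\[
  \alpha_Fa_{o'},\qquad c_{o-1}a_o\ \ (o'<o\leq o''),\qquad c_{o''}\omega_F .
\]
Let $Q_F$ consist of $\alpha_F$, $\omega_F$, and the vertices of the $|F|$
triangles of $F$.
\end{enumerate}
Let $\pi_o$ be the unique neighbor of $a_o$ outside its triangle. The script
is the concatenation of one \emph{block} for each $o=1,\dots,M$. If $o$ lies
in the constraint $F$, then its block is
\[
  \load,\ \pi_oa_o,\ \load,\ a_ob_o,\ [\load],\ a_oc_o,\ b_oc_o,\ b_ou_o^-,\
  \load,\ u_o^-y_o,\ y_ou_o^+,\ [c_o\omega_F].
\]
The bracketed load is present exactly if $o$ is the first occurrence of one of
the lists $\cF_j$. The bracketed test is present exactly if $o$ is the last
occurrence of $F$. \hfill$\blacklozenge$
\end{construction}

The graph $H$ has maximum degree three, and each of its edges is tested
exactly once. The script has at most $12M$ instructions. No two loads are
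consecutive, and the number of loads is
\[
  \beta:=3M+m .
\]

In the temporal graph, each instruction provides time for one exchange of
vertices. A test must not make this exchange available for other purposes. We
therefore spend it on a new \emph{clock vertex}. Fresh edges serve a similar
purpose in the reductions of~\cite{FNRZ}.

\begin{construction}\label{con:temporal}
Let $\ell\in\{1,2\}$ and $k\geq w+3$. Take $k-1$ pairwise disjoint \emph{dummy
edges} on new vertices, and put one test for each of them in front of the
script. Let $\rho$ be the length of this \emph{extended script}. For
$0\leq r\leq\rho$, let $\theta(r)$ be the number of tests among its first $r$
instructions, so that $\rho=\beta+\theta(\rho)$. Add clock vertices
$z_0,\dots,z_{\theta(\rho)}$, and define the following edges.
\begin{itemize}
\item For $0\leq r\leq\rho$, the edge $e'_r$ joins $z_{\theta(r)}$ to a new
      leaf.
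\item For $r\in[\rho]$, if instruction $r$ is a test, then $e_r$ is the tested
      edge. If instruction $r$ is a load and $\ell=1$, then $e_r$ joins
      $z_{\theta(r)}$ to another new leaf.
\end{itemize}
For $\ell=1$, the temporal graph $\TG$ has $2\rho+1$ layers with one edge
each, namely
\[
  e'_0,\ e_1,\ e'_1,\ e_2,\ e'_2,\ \dots,\ e_\rho,\ e'_\rho .
\]
For $\ell=2$, it has one layer for each $r=0,\dots,\rho$. This layer contains
$e'_r$, and it also contains $e_r$ if $r\geq1$ and instruction $r$ is a test.
The output is $I=(\TG,k,\ell)$. \hfill$\blacklozenge$
\end{construction}

The underlying graph is the disjoint union of $H$, the $k-1$ dummy edges, and
$\theta(\rho)+1$ stars centered at the clock vertices. Each star has between
one and three leaves, because no two loads are consecutive. Hence $I$ is thin.
Moreover, for both values of $\ell$,
\begin{equation}\label{eq:balance}
  \vc(\UG)=\vc(H)+k+\theta(\rho)
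  \qquad\text{and}\qquad
  \capa(I)=k+\rho=\beta+k+\theta(\rho).
\end{equation}

\subsubsection{Forward Direction}

We first execute the script with few vertices in memory.

\begin{definition}\label{def:run}
A \emph{run} of the script of Construction~\ref{con:static} consists of
$Z_0=\emptyset$ and, for each instruction $r$, a set $Z_r\subseteq V(H)$ of
size at most $w+2$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item if instruction $r$ is a load, then $|Z_r\setminus Z_{r-1}|\leq1$, and
\item if instruction $r$ tests an edge $e$, then $Z_r=Z_{r-1}$ and
      $Z_r\cap e\neq\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:run}
If $J$ is a \yes-instance, then the script has a run.
\end{lemma}

\begin{proof}
Let $Y=\{x_1,\dots,x_m\}$ with $x_j\in X_j$ meet all constraints. In each
constraint $F$, fix an occurrence $o_F$ with $x(o_F)\in Y$. For each
occurrence $o$ in $F$, define
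\[
  (f_o,g_o):=\begin{cases}
    (a_o,b_o)&\text{if }o<o_F,\\
    (a_o,c_o)&\text{if }o=o_F,\\
    (b_o,c_o)&\text{if }o>o_F,
  \end{cases}
  \qquad\qquad
  v_o:=\begin{cases}
    u_o^+&\text{if }x(o)\in Y,\\
    y_o&\text{otherwise.}
  \end{cases}
\]
Let instruction $r$ belong to the block of $o$, and let $j$ be the number of
bracketed loads among the first $r$ instructions. For each $i\geq1$ with
$j-w<i\leq j$, the \emph{carrier} of $x_i$ at this instruction is $u_{x_i}^h$,
where $h$ is the number of occurrences of $x_i$ before $o$. Let $Z_r$ consist
of these at most $w$ carriers and of
\begin{itemize}[nosep]
\item $g_{o-1}$ and $f_o$, if $r$ precedes the second load of the block (omit
      $g_0$);
\item $f_o$ and $g_o$, from the second load until just before the last load of
      the block;
\item $g_o$ and $v_o$, from the last load to the end of the block.
\end{itemize}
Then $|Z_r|\leq w+2$, and the set changes only at loads.

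\emph{Loads.}
At the first load of the block of $o$, the carriers change only if $o>1$ and
$x(o-1)\in Y$. In this case the new carrier is $u_{o-1}^+=v_{o-1}$, which is
already present. So only $f_o$ is new. At the second load only $g_o$ is new,
and at the last load only $v_o$ is new. At the $j$-th bracketed load, only the
carrier of $x_j$ is new.

\emph{Tests.}
Let $o$ lie in the constraint $F$ of the list $\cF_j$. If $o\leq o_F$, then
$\pi_oa_o$ is covered by $f_o=a_o$. Otherwise it is covered by
$g_{o-1}=c_{o-1}=\pi_o$. The triangle edges are covered by $f_o$ and $g_o$. If
$o$ is the last occurrence of $F$, then $o\geq o_F$, so $g_o=c_o$ covers
$c_o\omega_F$.

At the remaining three tests, exactly $j$ bracketed loads have taken place.
Since $x(o)\in X_{j-w+1}\cup\dots\cup X_j$, the vertex $u_o^-$ is a carrier at
these tests if $x(o)\in Y$. Hence $b_ou_o^-$ is covered by $u_o^-$ if $o=o_F$,
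and by $b_o\in\{f_o,g_o\}$ otherwise. The edges $u_o^-y_o$ and $y_ou_o^+$ are
covered by $u_o^-$ and $v_o=u_o^+$ if $x(o)\in Y$, and by $v_o=y_o$ otherwise.
\end{proof}

\begin{lemma}\label{lem:forward}
If $J$ is a \yes-instance, then the instance $I$ of
Construction~\ref{con:temporal} has a solution $(S_1,\dots,S_\tau)$ with
$\sum_{i<\tau}|S_{i+1}\setminus S_i|\leq\rho$.
\end{lemma}

\begin{proof}
Take a run from Lemma~\ref{lem:run} and index it by the instructions of the
extended script, with $Z_r:=\emptyset$ for $r\leq k-1$. We define sets
$B_r\supseteq Z_r$ of size exactly $k-1$. Let $B_0$ consist of one endpoint of
each dummy edge. If $Z_r\subseteq B_{r-1}$, then put $B_r:=B_{r-1}$. This case
applies at every test. Otherwise, instruction $r$ is a load and
$Z_r\setminus B_{r-1}$ consists of a single vertex $v$. Then
$|Z_r\cap B_{r-1}|\leq w+1<k-1$, so there is a vertex
$v'\in B_{r-1}\setminus Z_r$. Put $B_r:=(B_{r-1}\setminus\{v'\})\cup\{v\}$.

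Let $A_r:=B_r\cup\{z_{\theta(r)}\}$. This set has size $k$ and covers $e'_r$.
It arises from $A_{r-1}$ by at most one exchange, because a test changes only
the clock vertex and a load changes only $B_{r-1}$. Moreover,
$A_{r-1}\cap A_r$ covers $e_r$ whenever this edge is defined. Indeed, at a
load the intersection contains $z_{\theta(r)}$. At a test it contains $B_r$,
which equals $B_0$ if $e_r$ is a dummy edge and contains $Z_r$ otherwise.

Thus $(A_0,A_1,\dots,A_\rho)$ is a solution for $\ell=2$, and
\[
  (A_0,\ A_0\cap A_1,\ A_1,\ A_1\cap A_2,\ \dots,\ A_\rho)
\]
is a solution for $\ell=1$. Both make at most one insertion per instruction.
\end{proof}

\subsubsection{Backward Direction}

By~\eqref{eq:balance}, it suffices to examine the static graph $H$.

\begin{lemma}\label{lem:backward}
If the instance $I$ of Construction~\ref{con:temporal} is not overloaded, then
$J$ is a \yes-instance.
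\end{lemma}

\begin{proof}
By~\eqref{eq:balance}, the graph $H$ has a vertex cover $W$ with
$|W|\leq\beta=3M+m$. The sets $V(P_x)$ and $Q_F$ partition $V(H)$. If $x$ has
$s$ occurrences, then $|W\cap V(P_x)|\geq s$. Also $|W\cap Q_F|\geq2|F|$ for
each constraint $F$. Call $x$ or $F$ \emph{heavy} if its inequality is strict.
The right-hand sides sum to $3M$, so at most $m$ elements and constraints are
heavy in total. Let $Y$ consist of all heavy elements and one arbitrary
element of each heavy constraint. Then $|Y|\leq m$.

It remains to show that $Y$ meets each constraint $F$ that is not heavy. For
such an $F$, the cover $W$ contains exactly two vertices of each triangle of
$F$, and it contains neither $\alpha_F$ nor $\omega_F$. Let $o',\dots,o''$ be
the occurrences in $F$. Then $a_{o'},c_{o''}\in W$. Let $o$ be the first
occurrence in $F$ with $c_o\in W$. Either $o=o'$ or $c_{o-1}\notin W$, and in
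both cases $a_o\in W$. Hence $b_o\notin W$, and therefore $u_o^-\in W$.

Put $x:=x(o)$, and let $s$ be its number of occurrences. The graph $P_x-u_o^-$
has a perfect matching, which consists of $s$ edges. So
$|W\cap V(P_x)|\geq s+1$. Thus $x$ is heavy, and $x\in Y\cap F$.
\end{proof}

\subsubsection{Proof of the Dichotomy and Two Corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Write $\ell=\ell_0+2q$ with $\ell_0\in\{1,2\}$, and put $k_0:=k-q$. Since
$q\leq\half$, we have $k_0\geq w+3$. Apply Constructions~\ref{con:static}
and~\ref{con:temporal} with $k_0$ and $\ell_0$ to obtain a thin instance
$I_0$, and output $I:=I_0^{+q}$. Lemmas~\ref{lem:forward}
and~\ref{lem:backward} give (i) and (ii) for $I_0$. By
Observation~\ref{obs:padding}, the instance $I$ is thin and satisfies (i) and
(ii) as well.

There are $O(M+k)$ layers with at most $k$ edges each, and every vertex lies
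on an edge. This gives the size bound. One pass over the occurrences, with one
counter per element, produces $I$ in $O(k(M+k))$ time. For the space bound,
name each vertex by a constant number of integers of size $O(M+k)$. The $r$-th
instruction, the number $\theta(r)$, and the number of occurrences of $x(o)$
before $o$ can each be recomputed by scanning the input with a constant number
of counters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(i) If $\ell=0$, then test whether $\vc(\UG)\leq k$. Otherwise $d$ is bounded
by a constant, and Theorem~\ref{thm:algo} applies.

(ii) Membership follows from Observation~\ref{obs:member} and the
computability of $\lambda$. For hardness, let $J$ be an instance of \BHS{} of
width $w$. Compute the least $k$ with $\lambda(k)\geq1$ and
$d(k,\lambda(k))\geq w+3$. It exists by assumption, and both its value and the
space needed to find it depend only on $w$. Apply
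Proposition~\ref{prop:reduction} with $\ell=\lambda(k)$. By
Observation~\ref{obs:overloaded}, the result is equivalent to $J$. This is a
pl-reduction, and Lemma~\ref{lem:bhs} completes the proof.
\end{proof}

Constant functions $\lambda$ give the following corollary. It answers the
question from~\cite{FNRZ} and also strengthens the W[1]-hardness for tree
layers proved there.

\begin{corollary}\label{cor:fixed}
For every fixed $\ell\geq1$, \MSVC{} parameterized by $k$ is XNLP-complete on
thin instances, and also on instances in which every layer is a tree. In
particular, it is XNLP-complete if $\ell=1$ and every layer has exactly one
edge.
\end{corollary}

\begin{proof}
The claim for thin instances is Theorem~\ref{thm:dichotomy}(ii). To obtain
trees, we use the transformation from~\cite{FNRZ}. Add a vertex $x$ that is
adjacent, in every layer, to $k+2$ new leaves and to one vertex of each
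component of that layer. Then increase $k$ by one. Every cover in a solution
of the new instance contains $x$, so the two instances are equivalent. Since
the original layers are matchings, logarithmic space suffices.
\end{proof}

In \textsc{Global Multistage Vertex Cover}~\cite{HHKNRS}, the bounds
$|S_i\triangle S_{i+1}|\leq\ell$ are replaced by the single condition
$\sum_{i<\tau}|S_{i+1}\setminus S_i|\leq L$, where $L$ is part of the input.

\begin{corollary}\label{cor:global}
\textsc{Global Multistage Vertex Cover} parameterized by $k$ is XNLP-complete,
even if every layer has exactly one edge.
\end{corollary}

\begin{proof}
For membership, add a counter for the at most $k\tau$ insertions to the
algorithm of Observation~\ref{obs:member}. For hardness, use
Construction~\ref{con:temporal} with $\ell=1$ and $k=w+3$, and put $L:=\rho$.
If $J$ is a \yes-instance, then Lemma~\ref{lem:forward} gives a sequence of
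covers within this budget. Conversely, the union of such a sequence is a
vertex cover of $\UG$ of size at most $k+\rho=\capa(I)$. So $J$ is a
\yes-instance by Lemma~\ref{lem:backward}.
\end{proof}

\section{On the Optimality of the Exponent}\label{sec:exponent}

In this section, $k$ and $\ell$ are fixed, and constant factors may depend on
them. Theorem~\ref{thm:algo} then gives running time $O(N^{d+1})$. We show
that a substantial improvement is possible exactly if the pw-SETH fails. The
statement is modeled on a theorem of Lampis~\cite{Lampis} for \textsc{List
Coloring}.

\begin{theorem}\label{thm:exponent}
The following statements are equivalent, where $d=d(k,\ell)$.
\begin{enumerate}[label=(\roman*),nosep]
\item The pw-SETH is false.
\item There are $\delta>0$ and $c$ such that, for all fixed $k$ and $\ell$,
      \MSVC{} can be decided in $O(N^{(1-\delta)d+c})$ time.
\item There are $\varepsilon>0$ and $k,\ell\geq1$ with $d\geq6$ such that thin
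      instances with these values of $k$ and $\ell$ can be decided in
      $O(N^{d-4-\varepsilon})$ time.
\end{enumerate}
\end{theorem}

We need one reduction in each direction.

\subsection{From Satisfiability to Multistage Vertex Cover}

We split each bag into a constant number of groups and enumerate the
assignments of each group. This idea is used by P\u{a}tra\c{s}cu and
Williams~\cite{PW} and, for path decompositions, by Lampis~\cite{Lampis}.

\begin{lemma}\label{lem:sattobhs}
Fix $p\geq1$. Given a CNF formula $\varphi$ with a path decomposition of width
$\mathrm{pw}$, one can compute in $2^{\mathrm{pw}/p}|\varphi|^{O(1)}$ time an
instance of \BHS{} of width $p+1$ that is a \yes-instance if and only if
$\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
We may assume that no clause is empty. Let $D_1,\dots,D_r$ be the bags.
Greedily color the variables with $\mathrm{pw}+1$ colors, in order of first
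appearance, so that variables in a common bag get distinct colors. Split the
colors into $p$ groups of size at most
$\lceil(\mathrm{pw}+1)/p\rceil\leq\mathrm{pw}/p+1$. Let $D_{i,c}$ consist of
the variables in $D_i$ whose color is in group $c$. Let $X_{i,c}$ be the set
of truth assignments to $D_{i,c}$, each labeled with $(i,c)$. These sets are
nonempty and pairwise disjoint. Order them lexicographically, and start the
list $\cF_{i,c}$ with $X_{i,c}$. Then add the following constraints.
\begin{itemize}
\item For $i\geq2$, each variable $v\in D_{i-1,c}\cap D_{i,c}$, and each
$\gamma\in\{0,1\}$, append to $\cF_{i,c}$ the set
\[
  \{\sigma\in X_{i-1,c}\mid\sigma(v)=\gamma\}\cup
  \{\sigma\in X_{i,c}\mid\sigma(v)\neq\gamma\}.
\]
\item For each clause, choose a bag $D_i$ that contains its variables. Append
to $\cF_{i,p}$ the set of all assignments in $X_{i,1}\cup\dots\cup X_{i,p}$
that make some literal of the clause true.
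\end{itemize}
All constraints are nonempty. The set $X_{i-1,c}$ comes exactly $p$ positions
before $X_{i,c}$, so width $p+1$ suffices. There are polynomially many
constraints, each of size $O(2^{\mathrm{pw}/p})$. This gives the running time.

Consider a choice of one assignment from each $X_{i,c}$. It meets both
constraints of the first kind for $(i,c,v)$ exactly if the assignments chosen
from $X_{i-1,c}$ and $X_{i,c}$ agree on $v$. Each variable belongs to one
group and to an interval of bags. So the choice meets all constraints of the
first kind exactly if it consists of the restrictions of one assignment to all
variables. In that case, it meets all constraints of the second kind exactly
if this assignment satisfies $\varphi$.
\end{proof}

\subsection{From Multistage Vertex Cover to Satisfiability}

\begin{lemma}\label{lem:tosat}
Fix $k$ and $\ell$ with $d\geq1$. Given an instance $(\TG,k,\ell)$, one can
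compute in $O(N^4)$ time a CNF formula, with a path decomposition of width at
most $(d+1)\log_2n+O(1)$, that is satisfiable if and only if $(\TG,k,\ell)$ is
a \yes-instance.
\end{lemma}

\begin{proof}
Compute the families $\cC_i$ of Section~\ref{ssec:algo}. If one of them is
empty, then output a fixed unsatisfiable formula. Otherwise, we describe a
skeleton by variables over larger domains.

For $0\leq i\leq\tau$ and $j\in[d]$, the variable $t_{i,j}$ ranges over
$V\cup\{\bot\}$ and stands for the $j$-th slot of $T_i$. For $i\in[\tau]$, the
variable $\Gamma_i$ ranges over all triples $(C_i,\mu_i,K_i)$ with
$C_i\in\cC_i$, $\mu_i\in\{0,1,2\}^d$, $K_i\subseteq[d]$, and
\[
  s(\Gamma_i):=|C_i|+\sum_{j\in[d]}\mu_{i,j}\leq k .
\]
The domain of $\Gamma_i$ has constant size. We impose the following
conditions, each of which involves at most two $t$-variables and at most two
$\Gamma$-variables.
\begin{enumerate}[label=(\alph*),nosep]
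\item For $i\in[\tau]$ and $j\in[d]$:
      $|\{t_{i-1,j},t_{i,j}\}\setminus(C_i\cup\{\bot\})|\leq\mu_{i,j}$.
\item For $i\in[\tau]$ and $j,j'\in[d]$: if $j,j'\in K_i$, then
      $t_{i,j}\neq\bot$, and $t_{i,j}\neq t_{i,j'}$ unless $j=j'$.
\item For $i\in[\tau-1]$: $s(\Gamma_i)+s(\Gamma_{i+1})-2|K_i|\leq\ell$.
\end{enumerate}

Suppose that the conditions hold. Put $s_i:=s(\Gamma_i)$ and
$T_0:=T_\tau:=\emptyset$, and put
$T_i:=\{t_{i,1},\dots,t_{i,d}\}\setminus\{\bot\}$ for $0<i<\tau$. Then (a)
gives~\eqref{eq:size}. By (b), we have $|T_i|\geq|K_i|$ for $0<i<\tau$, so (c)
gives~\eqref{eq:diff}. Thus there is a skeleton.

Conversely, take a skeleton. For $i=0,1,\dots,\tau$, place the elements of
$T_i$ into distinct slots $t_{i,j}$ so that each element of $T_{i-1}\cap T_i$
keeps its slot index. Fill the other slots with $\bot$. Let $K_i$ be the set
of occupied slots, and choose $\mu_i$ so that (a) holds with equality. For
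fixed $i$, the sets $\{t_{i-1,j},t_{i,j}\}\setminus\{\bot\}$ are pairwise
disjoint. Hence $s(\Gamma_i)=|C_i\cup T_{i-1}\cup T_i|\leq s_i$, and all
conditions hold. By Lemma~\ref{lem:skeleton}, the conditions are therefore
satisfiable exactly for \yes-instances.

For $(i,j)\in[\tau]\times[d]$ in lexicographic order, form the bag
\[
  \{\Gamma_i,\Gamma_{i+1}\}\cup\{t_{i,1},\dots,t_{i,j}\}
  \cup\{t_{i-1,j},\dots,t_{i-1,d}\},
\]
where $\Gamma_{\tau+1}$ is omitted. Every variable lies in an interval of
bags, every condition has its variables in a common bag, and every bag
contains $d+1$ of the $t$-variables. Now encode each variable in binary, using
a surjection from bit strings of minimum length onto its domain. For each
condition, add one clause for each violating assignment to the bits involved.
The formula has size $O(\tau n^2\log n)$, and the bags yield a path
decomposition of the claimed width.
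\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
(i)$\Rightarrow$(ii).
Suppose that satisfiability can be decided in
$O(2^{(1-\delta)\mathrm{pw}}|\varphi|^{c_0})$ time, where $0<\delta<1$ and
$c_0\geq1$. For $d\geq1$, Lemma~\ref{lem:tosat} yields running time
$O(N^{(1-\delta)(d+1)+4c_0})$. For $d=0$, Theorem~\ref{thm:algo} gives linear
time. So (ii) holds with $c:=4c_0+1$.

(ii)$\Rightarrow$(iii).
Take $\ell=1$, $\varepsilon=1$, and $k=d\geq6$ so large that
$\delta d\geq c+5$.

(iii)$\Rightarrow$(i).
We may assume $\varepsilon\leq1$. Put $p:=d-4\geq2$. Given a formula $\varphi$
with a path decomposition, apply Lemma~\ref{lem:sattobhs}. The result has
width $w=p+1$, so $k-\half=w+3$. Proposition~\ref{prop:reduction} and
Observation~\ref{obs:overloaded} turn it, in linear time, into an equivalent
thin instance $(\TG,k,\ell)$ of size
$N\leq2^{\mathrm{pw}/p}|\varphi|^{O(1)}$. The algorithm from (iii) decides
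this instance in $O(N^{p-\varepsilon})$ time. Since $p-\varepsilon\geq1$, the
total running time is $2^{(1-\varepsilon/p)\mathrm{pw}}|\varphi|^{O(1)}$. This
refutes the pw-SETH.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

As soon as the cover is allowed to change, the complexity of \MSVC{} for the
parameter $k$ is governed by the overlap $k-\half$. Bounded overlap gives
fixed-parameter tractability, and unbounded overlap gives XNLP-completeness.
Under the pw-SETH, the overlap is also the optimal exponent of the running
time, up to an additive constant.

Two questions remain. First, our bounds place the exponent of $N$ between
$d-4$ and $d+1$, and its exact value is open. Second, our backward direction
relies on the hardness of \textsc{Vertex Cover} on the underlying graph. It
therefore does not tell whether the case of one-edge layers stays hard when
the underlying graph is a forest or a path.

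\begin{thebibliography}{99}\small

\bibitem{BGNS}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic
space. In \emph{Proc.\ FOCS 2021}. arXiv:2105.14882.

\bibitem{EMS}
D.~Eisenstat, C.~Mathieu, and N.~Schabanel.
Facility location in evolving metrics. In \emph{Proc.\ ICALP 2014}.

\bibitem{EST}
M.~Elberfeld, C.~Stockhusen, and T.~Tantau.
On the space and circuit complexity of parameterized problems: Classes and
completeness. \emph{Algorithmica} 71, 2015.

\bibitem{FNRZ}
T.~Fluschnik, R.~Niedermeier, V.~Rohm, and P.~Zschoche.
Multistage vertex cover. In \emph{Proc.\ IPEC 2019}, LIPIcs 148,
14:1--14:14. Full version: arXiv:1906.00659.

\bibitem{GTW}
A.~Gupta, K.~Talwar, and U.~Wieder.
Changing bases: Multistage optimization for matroids and matchings.
In \emph{Proc.\ ICALP 2014}.

\bibitem{HHKNRS}
K.~Heeger, A.-S. Himmel, F.~Kammer, R.~Niedermeier, M.~Renken, and A.~Sajenko.
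Multistage graph problems on a global budget.
\emph{Theoretical Computer Science}, 2021. arXiv:1912.04392.

\bibitem{KRZ}
L.~Kellerhals, M.~Renken, and P.~Zschoche.
Parameterized algorithms for diverse multistage problems.
In \emph{Proc.\ ESA 2021}. arXiv:2105.04856.

\bibitem{Lampis}
M.~Lampis.
The primal pathwidth SETH. In \emph{Proc.\ SODA 2025}, 1494--1564.
arXiv:2403.07239.

\bibitem{LV}
M.~Lampis and M.~Vasilakis.
The primal pathwidth ETH. arXiv:2612.30809, 2026.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Transactions on Algorithms} 14(2), 13:1--13:30, 2018.

\bibitem{PW}
M.~P\u{a}tra\c{s}cu and R.~Williams.
On the possibility of faster SAT algorithms. In \emph{Proc.\ SODA 2010}.

\end{thebibliography}
\end{document}
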